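\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\fdd}{\to_{\rm fdd}}

\begin{document}

\title{A short proof of the joint aggregation limits for\\ random-coefficient AR(1) processes with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the sum, over $n$ time points, of $N$ independent random-coefficient AR(1) processes whose innovations are normally attracted to an $\alpha$-stable law, $0<\alpha\le 2$, and whose coefficients have tail exponent $\beta>0$ at the unit root. Pilipauskait\.e, Skorniakov and Surgailis found its limits as $N,n\to\infty$ in nine regimes. We give a short proof of their theorem. Given the coefficients, one estimate, common to all regimes, replaces each AR(1) process by a stable Ornstein--Uhlenbeck process. Once the coefficients are ordered, the regimes are read off from the series $\sum i^{-1/\beta}$ and $\sum i^{-\alpha/\beta}$. The argument needs no density for the coefficient. It also covers the cases $\alpha=\beta$ and $\alpha<\beta=1$, which the original theorem excludes.
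\end{abstract}

\section{Introduction}

Since Robinson \cite{robi78} and Granger \cite{gran80}, sums of random-coefficient AR(1) (RCAR(1)) processes have served to explain long memory in aggregated data. An RCAR(1) process is the stationary solution of
\begin{equation}\label{AR}
X(t)=aX(t-1)+\vep(t),\quad t\in\Z,
\end{equation}
where the innovations $\vep(t)$ are i.i.d.\ and the random coefficient $a\in[0,1)$ is independent of them. Two exponents govern its aggregation: the stability index $\alpha\in(0,2]$ of the law that attracts the innovations, and the number $\beta>0$ in
\begin{equation}\label{atail}
\Prob(1-a\le y)\sim(\psi_1/\beta)\,y^\beta,\quad y\downarrow0,\qquad\text{where }\psi_1>0.
\end{equation}
For independent copies $X_1,X_2,\dots$ of $X$, put
\begin{equation}\label{S}
S_{N,n}(\tau):=\sum_{i=1}^N\sum_{t=1}^{[n\tau]}X_i(t),\quad\tau\ge0.
\end{equation}
The limits of $S_{N,n}$ when $N$ and $n$ grow together were found by Pilipauskait\.e and Surgailis \cite{pili14} for $\alpha=2$. Pilipauskait\.e, Skorniakov and Surgailis \cite[Theorem~2.2]{pss} obtained them for $0<\alpha\le2$, building on Puplinskait\.e and Surgailis \cite{pupl10}. Their result, restated as Theorem~\ref{main} below, consists of nine limit relations.

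The proof in \cite{pss} is the only one we know. It writes the characteristic function of one summand as an integral over $a$. The coefficient and the time variables are then rescaled according to the regime, and the rescaled AR(1) kernel has to be shown to converge, and to be dominated, under each scaling. The details are given for symmetric stable innovations and, when $\beta<\max(\alpha,1)$, for an exact power density of $a$. The reduction to that case is outlined.

In this paper we condition on all $N$ coefficients, which separates the problem into two independent parts. The first part involves no regimes and holds for arbitrary coefficients $a_i$. Put $x_i=n(1-a_i)$. Proposition~\ref{propA} shows that the conditional characteristic function of the normalized aggregate is
\[
\exp\Big\{-D^{-1}\sum_{i=1}^NK(x_i)\Big\}+o(1).
\]
Here $D$ is a normalizing constant and $K$ is one fixed function, the characteristic exponent of an integrated Ornstein--Uhlenbeck process. It behaves like a multiple of $x^{-1}$ at zero and like a multiple of $x^{-\alpha}$ at infinity. The AR(1) kernel and the law of the innovations play no further role.

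The second part is the evaluation of $\sum K(x_i)$. We order the coefficients and represent them by Poisson arrival times. By the strong law of large numbers, $x_i$ is then of order $(i/m)^{1/\beta}$, where $m=N/n^\beta$. So about $m$ of the processes are \emph{slow}, in that their relaxation time $(1-a_i)^{-1}$ exceeds $n$, and the others are \emph{fast}. The two groups contribute, respectively, amounts of order
\begin{equation}\label{twosums}
\sum_{i\le m}(m/i)^{1/\beta}\qquad\text{and}\qquad\sum_{m<i\le N}(m/i)^{\alpha/\beta}.
\end{equation}
The larger of the two sums gives the normalization, and the ranks $i$ that carry it give the limit; see Table~\ref{tab}. The thresholds $\beta=1$ and $\beta=\alpha$ are the values at which these series are harmonic. Proposition~\ref{propB} makes this precise, with a few lines of dominated convergence for each limit.

\begin{table}[htbp]
\centering\small
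\begin{tabular}{lllll}
\hline
Group & Condition & Order of the sum & Main ranks & Limit if it dominates\\
\hline
slow & $\beta<1$, $m\to\infty$ & $m^{1/\beta}$ & $i\asymp1$ & $(\alpha\beta)$-stable line\\
slow & $\beta=1$, $m\to\infty$ & $m\log m$ & $1\ll i\ll m$ & $\alpha$-stable line\\
both & $1<\beta<\alpha$, $m\to\infty$ & $m$ & $i\asymp m$ & $\alpha$-stable, long memory\\
both & $\beta<\alpha$, $m\asymp1$ & $1$ & $i\asymp1$ & intermediate process\\
fast & $\beta<\alpha$, $m\to0$ & $m^{\alpha/\beta}$ & $i\asymp1$ & sub-stable, index $\beta$\\
fast & $\beta>\alpha$ & $Nn^{-\alpha}$ & $i\asymp N$ & $\alpha$-stable L\'evy process\\
\hline
\end{tabular}
\caption{The sums in \eqref{twosums} and the limits they produce.}\label{tab}
\end{table}

The tools are not new. The limit processes, the function $K$ and its behavior at the two ends appear in \cite{pss}; we rederive what we need and use no result of that paper. Zaffaroni \cite{zaff04} studied the variance of the aggregate given the coefficients. Barczy, Ned\'enyi and Pap \cite{bnp17} and Ned\'enyi and Pap \cite{np16} obtained iterated finite-variance limits from sums of conditional variances. The representation of an ordered heavy-tailed sample by arrival times is the method of LePage, Woodroofe and Zinn \cite{lwz81}. The idea that the Ornstein--Uhlenbeck approximation can hold uniformly in the coefficient is known from unit root inference, see Mikusheva \cite{miku07}. Our contribution is the uniform relative error bound \eqref{uniform} and its combination with the ordering of the coefficients. For related limit theorems, see \cite{miko02,kaj08,lps21} on network traffic and \cite{glt20,gm26} on integrated mixed moving averages.

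{\it Notation.} We write $[x]$ and $\lceil x\rceil$ for the floor and the ceiling, $\R_+:=(0,\infty)$, $\log^+x:=\max(\log x,0)$ and $0^0:=1$. The symbol $\fdd$ means convergence of finite-dimensional distributions. Limits are taken along an arbitrary sequence of pairs $(N,n)$ with $N,n\to\infty$. Constants $C$ may vary, but never depend on $N$, $n$ or the variables in the inequality at hand.

\section{Main results}

\subsection{Assumptions}

\begin{definition}
The class ${\cal D}(2)$ consists of the centered random variables with finite variance. For $0<\alpha<2$, the class ${\cal D}(\alpha)$ consists of those $\vep$ for which $x^\alpha\Prob(\vep>x)\to c_1$ and $x^\alpha\Prob(\vep\le-x)\to c_2$ as $x\to\infty$, with $0<c_1+c_2<\infty$, and which are centered if $\alpha>1$ and symmetric if $\alpha=1$.
\end{definition}

For $\vep\in{\cal D}(\alpha)$ it is classical (\cite[Section~XVII.5]{fell71}, \cite[Theorem~2.6.5]{ibra71}) that
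\begin{equation}\label{chf}
\varphi(\theta):=\E\e^{\ii\theta\vep}=\e^{-\Psi(\theta)}+o(|\theta|^\alpha),\quad\theta\to0.
\end{equation}
Here $\Psi(\theta):=\frac12\theta^2\E\vep^2$ if $\alpha=2$, $\Psi(\theta):=\frac\pi2(c_1+c_2)|\theta|$ if $\alpha=1$, and otherwise
\[
\Psi(\theta):=\frac{\Gamma(2-\alpha)}{1-\alpha}|\theta|^\alpha\Big((c_1+c_2)\cos\frac{\pi\alpha}2-\ii(c_1-c_2)\operatorname{sign}(\theta)\sin\frac{\pi\alpha}2\Big).
\]
We use only that $\Psi$ is continuous, that $\operatorname{Re}\Psi\ge0$, and that $\Psi(c\theta)=c^\alpha\Psi(\theta)$ for $c\ge0$. Let $\zeta_\alpha$ be the L\'evy process with $\E\e^{\ii\theta\zeta_\alpha(\tau)}=\e^{-\tau\Psi(\theta)}$.

Throughout, the innovations in \eqref{AR} belong to ${\cal D}(\alpha)$ and $a$ satisfies \eqref{atail}. This includes the setting of \cite{pss}, where $a$ has a density $\psi(u)(1-u)^{\beta-1}$ with $\psi(u)\to\psi_1$ as $u\uparrow1$. The stationary solution is the a.s.\ convergent series $X(t)=\sum_{s\le t}a^{t-s}\vep(s)$. For $\beta>\alpha$, put $\kappa_\alpha:=\E(1-a)^{-\alpha}<\infty$.

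\subsection{Limiting processes}

Fix $d\ge1$, $\theta_1,\dots,\theta_d\in\R$ and $\tau_1,\dots,\tau_d\ge0$. For a process $Y$, write $\langle Y\rangle:=\sum_j\theta_jY(\tau_j)$. For $x>0$ and $s\in\R$, let
\begin{equation}\label{K}
f_\tau(x,s):=\int_0^\tau\e^{-x(t-s)}\one(s\le t)\dd t,\qquad
g:=\sum_{j=1}^d\theta_jf_{\tau_j},\qquad
K(x):=\int_\R\Psi(g(x,s))\dd s.
\end{equation}
Thus $\e^{-K(x)}$ is the joint characteristic function of an integrated $\alpha$-stable Ornstein--Uhlenbeck process with rate $x$. Put $\nu(\dd x):=\psi_1x^{\beta-1}\dd x$ on $\R_+$. The stable process $\Lambda_{\alpha,\beta}$ of \cite{pupl10}, for $1<\beta<\alpha$, and the intermediate process ${\cal Z}_{\alpha,\beta}$ of \cite{pili14,pss}, for $0<\beta<\alpha$, are specified by
\begin{equation}\label{LZ}
\E\e^{\ii\langle\Lambda_{\alpha,\beta}\rangle}=\exp\Big\{-\int_{\R_+}K\dd\nu\Big\},\qquad
\E\e^{\ii\langle{\cal Z}_{\alpha,\beta}\rangle}=\exp\Big\{\int_{\R_+}(\e^{-K}-1)\dd\nu\Big\}.
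\end{equation}
Let $W$ (for $\beta<1$) and $W'$ (for $\beta<\alpha$) be positive stable variables, independent of $\zeta_\alpha$, with
\begin{equation}\label{W}
\E\e^{-zW}=\exp\Big\{-\frac{\psi_1}{\beta}\Gamma(1-\beta)\Big(\frac z\alpha\Big)^\beta\Big\},\quad
\E\e^{-zW'}=\exp\Big\{-\frac{\psi_1}\beta\Gamma\Big(1-\frac\beta\alpha\Big)z^{\beta/\alpha}\Big\},\quad z\ge0.
\end{equation}
The remaining limits are built from
\[
V_{\alpha,\beta}:=W^{1/\alpha}\zeta_\alpha(1)\ \ (\beta<1),\qquad
V_{\alpha,1}:=(\psi_1/\alpha)^{1/\alpha}\zeta_\alpha(1),\qquad
{\cal W}_{\alpha,\beta}(\tau):=(W')^{1/\alpha}\zeta_\alpha(\tau).
\]
Whenever $V_{\alpha,\beta}$ and $\zeta_\alpha$ occur in the same limit, they stand for independent copies.

\subsection{Limit theorems}

\begin{theorem}[{\cite[Theorem~2.2]{pss}}]\label{main}
(i) If $0<\beta<\alpha$ and $N^{1/\beta}/n\to\mu\in[0,\infty]$, then
\begin{align}
N^{-1/\alpha}n^{-1+(\beta-1)/\alpha}S_{N,n}(\tau)&\fdd\Lambda_{\alpha,\beta}(\tau),&&\mu=\infty,\ \beta>1,\label{A1}\\
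N^{-1/(\alpha\beta)}n^{-1}S_{N,n}(\tau)&\fdd V_{\alpha,\beta}\,\tau,&&\mu=\infty,\ \beta<1,\label{A2}\\
(N\log(N/n))^{-1/\alpha}n^{-1}S_{N,n}(\tau)&\fdd V_{\alpha,1}\,\tau,&&\mu=\infty,\ \beta=1,\label{A3}\\
N^{-1/\beta}n^{-1/\alpha}S_{N,n}(\tau)&\fdd{\cal W}_{\alpha,\beta}(\tau),&&\mu=0,\label{A4}\\
N^{-1/\beta}n^{-1/\alpha}S_{N,n}(\tau)&\fdd\mu^{1/\alpha}{\cal Z}_{\alpha,\beta}(\tau/\mu),&&0<\mu<\infty.\label{A5}
\end{align}
(ii) If $0<\alpha<\beta<1$ and $N^{1/(\gamma\beta)}/n\to\mu\in[0,\infty]$, where $\gamma:=\frac{1-\alpha}{1-\beta}>1$, then
\begin{align}
N^{-1/(\alpha\beta)}n^{-1}S_{N,n}(\tau)&\fdd V_{\alpha,\beta}\,\tau,&&\mu=\infty,\label{B1}\\
(Nn)^{-1/\alpha}S_{N,n}(\tau)&\fdd\kappa_\alpha^{1/\alpha}\zeta_\alpha(\tau),&&\mu=0,\label{B2}\\
(Nn)^{-1/\alpha}S_{N,n}(\tau)&\fdd\mu^{(1/\alpha)-1}V_{\alpha,\beta}\,\tau+\kappa_\alpha^{1/\alpha}\zeta_\alpha(\tau),&&0<\mu<\infty.\label{B3}
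\end{align}
(iii) If $\beta>\max(\alpha,1)$, then, with no condition on the growth of $N$ and $n$,
\begin{equation}\label{C1}
(Nn)^{-1/\alpha}S_{N,n}(\tau)\fdd\kappa_\alpha^{1/\alpha}\zeta_\alpha(\tau).
\end{equation}
\end{theorem}

The parameter values missing from Theorem~\ref{main} cost one more harmonic sum. The next result is not used in the proof of Theorem~\ref{main}.

\begin{theorem}\label{boundary}
Let $\alpha=\beta$ or $\alpha<\beta=1$. Put
\[
U^-:=\begin{cases}n^\alpha N^{1/\beta},&\beta<1,\\ n^\alpha N\log^+(N/n),&\beta=1,\\0,&\beta>1,\end{cases}
\qquad
U^+:=\begin{cases}\psi_1nN\log\min(n,N^{1/\beta}),&\beta=\alpha,\\ \kappa_\alpha nN,&\beta>\alpha.\end{cases}
\]
If $U^-/(U^-+U^+)\to p\in[0,1]$, then
\[
(U^-+U^+)^{-1/\alpha}S_{N,n}(\tau)\fdd p^{1/\alpha}V_{\alpha,\beta}\,\tau+(1-p)^{1/\alpha}\zeta_\alpha(\tau),
\]
where the first term is absent if $p=0$.
\end{theorem}

\begin{remark}
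For $\alpha=\beta=2$ and Gaussian innovations, Ned\'enyi and Pap \cite{np16} found Brownian iterated limits, with variance factors $\psi_1nN\log n$ and $\frac12\psi_1nN\log N$ according to the order of the limits. The joint factor $U^+$ is the smaller of the two.
\end{remark}

\section{The aggregate given its coefficients}

This section states the two parts of the argument. Let ${\cal H}$ be the class of continuous functions $H:\R_+\to\mathbb C$ with finite limits
\[
H_0:=\lim_{x\to0}xH(x),\qquad H_\infty:=\lim_{x\to\infty}x^\alpha H(x).
\]
The decreasing function
\[
w(x):=(1+x)^{-\alpha}(1+x^{-1})
\]
belongs to ${\cal H}$, and each $H\in{\cal H}$ satisfies $|H|\le Cw$.

\begin{proposition}\label{propA}
(i) The function $K$ belongs to ${\cal H}$, and
\begin{equation}\label{ends}
K_0=\frac1\alpha\Psi\Big(\sum_j\theta_j\tau_j\Big),\qquad
K_\infty=\int_0^\infty\Psi\Big(\sum_{j:\,\tau_j>s}\theta_j\Big)\dd s.
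\end{equation}
(ii) Let the coefficients $a_1,\dots,a_N\in[0,1)$ of $X_1,\dots,X_N$ be nonrandom, possibly depending on $(N,n)$, and put $x_i:=n(1-a_i)$. If $D=D_{N,n}>0$ satisfies $\sum_{i=1}^Nw(x_i)=O(D)$, then
\[
\E\exp\Big\{\frac{\ii\langle S_{N,n}\rangle}{(n^{1+\alpha}D)^{1/\alpha}}\Big\}-\exp\Big\{-\frac1D\sum_{i=1}^NK(x_i)\Big\}\to0.
\]
\end{proposition}

We return to random coefficients. Let $q(u):=\inf\{y:\Prob(1-a\le y)\ge u\}$, $0<u<1$. Let $0<\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit rate Poisson process, independent of the innovations. The vector $(\Gamma_i/\Gamma_{N+1})_{i\le N}$ is distributed as an ordered uniform sample \cite[Section~III.3]{fell71}, and reordering the coefficients does not change the law of $S_{N,n}$. Hence we may and do take
\begin{equation}\label{coupling}
1-a_i=q(\Gamma_i/\Gamma_{N+1}),\qquad x_i=n(1-a_i),\qquad i=1,\dots,N.
\end{equation}
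The points $\xi_i:=(\beta\Gamma_i/\psi_1)^{1/\beta}$, $i\ge1$, form a Poisson process with mean measure $\nu$. Put
\[
\rho:=N^{1/\beta}/n,\qquad m:=\rho^\beta=Nn^{-\beta},
\]
and, for $H\in{\cal H}$,
\[
T^-:=\sum_{1\le i\le m}H(x_i),\qquad T^+:=\sum_{m<i\le N}H(x_i),\qquad T:=T^-+T^+.
\]

\begin{proposition}\label{propB}
Fix $H\in{\cal H}$ and a realization of $(\Gamma_i)$ with $\Gamma_i/i\to1$. Then
\begin{equation}\label{orders}
T^-=O(\rho)\ \text{ if }\beta<1,\qquad T^-=O(m)\ \text{ if }\beta>1,\qquad T^+=O(m)\ \text{ if }\beta<\alpha,
\end{equation}
and
\begin{align}
T^-/\rho&\to H_0\textstyle\sum_{i\ge1}\xi_i^{-1},&&\beta<1,\ \rho\to\infty,\label{T1}\\
T/\rho^\alpha&\to\mu^{-\alpha}\textstyle\sum_{i\ge1}H(\xi_i/\mu),&&\beta<\alpha,\ \rho\to\mu<\infty,\label{T2}\\
T/m&\to\textstyle\int_{\R_+}H\dd\nu,&&1<\beta<\alpha,\ \rho\to\infty,\label{T3}\\
T^+/(Nn^{-\alpha})&\to\kappa_\alpha H_\infty,&&\beta>\alpha,\label{T4}\\
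T^-/(\rho\log\rho)&\to\psi_1H_0,&&\beta=1,\ \rho\to\infty.\label{T5}
\end{align}
For $\mu=0$, the limit in \eqref{T2} is to be read as $H_\infty\sum_{i\ge1}\xi_i^{-\alpha}$.
\end{proposition}

\section{Proofs}

We begin with the formulas that identify the limits. If $\operatorname{Re}h\ge0$ and $\int_1^\infty|h|\dd\nu<\infty$, then
\begin{equation}\label{campbell}
\E\exp\Big\{-\sum_{i\ge1}h(\xi_i)\Big\}=\exp\Big\{\int_{\R_+}(\e^{-h}-1)\dd\nu\Big\}.
\end{equation}
This is the Laplace functional of a Poisson process. The usual proof, by conditioning on the number of points in $(0,r]$ and letting $r\to\infty$, applies to complex $h$. For $h(x)=zx^{-b}$ with $z\ge0$ and $b>\beta$, the integral equals $-(\psi_1/\beta)\Gamma(1-\beta/b)z^{\beta/b}$. By \eqref{W} we can therefore take
\begin{equation}\label{series}
\alpha W=\sum_{i\ge1}\xi_i^{-1}\quad(\beta<1),\qquad W'=\sum_{i\ge1}\xi_i^{-\alpha}\quad(\beta<\alpha).
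\end{equation}
Next, let $\zeta_\alpha'$ be an independent copy of $\zeta_\alpha$, and let the pair $R,R'\ge0$ be independent of $(\zeta_\alpha,\zeta_\alpha')$. Conditioning on $(R,R')$ and using \eqref{ends} gives
\begin{equation}\label{mix}
\E\e^{\ii\langle Y\rangle}=\E\e^{-\alpha RK_0-R'K_\infty}\qquad\text{for }Y(\tau):=R^{1/\alpha}\zeta'_\alpha(1)\,\tau+(R')^{1/\alpha}\zeta_\alpha(\tau).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We claim that $T/D\to L(H)$ a.s.\ for each $H\in{\cal H}$, with $D$ and $L$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\hline
Case & $D$ & $L(H)$\\
\hline
\eqref{A1} & $m$ & $\int H\dd\nu$\\
\eqref{A2}, \eqref{B1} & $\rho$ & $\alpha WH_0$\\
\eqref{A3} & $\rho\log\rho$ & $\psi_1H_0$\\
\eqref{A4} & $\rho^\alpha$ & $W'H_\infty$\\
\eqref{A5} & $\rho^\alpha$ & $\mu^{-\alpha}\sum_iH(\xi_i/\mu)$\\
\eqref{B2}, \eqref{B3} & $Nn^{-\alpha}$ & $\mu^{1-\alpha}\alpha WH_0+\kappa_\alpha H_\infty$\\
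\eqref{C1} & $Nn^{-\alpha}$ & $\kappa_\alpha H_\infty$\\
\hline
\end{tabular}
\end{center}
Proposition~\ref{propB} applies a.s., by the strong law of large numbers. In part (i), the claim is \eqref{T3}, \eqref{T1}, \eqref{T5} or \eqref{T2}, because $T^+=O(m)=o(D)$ in cases \eqref{A2} and \eqref{A3}. In part (iii) it is \eqref{T4}, because $T^-=O(m)$ and $D=mn^{\beta-\alpha}$. In part (ii), put $\mu_{N,n}:=N^{1/(\gamma\beta)}/n$, so that
\[
\rho/(Nn^{-\alpha})=\mu_{N,n}^{1-\alpha},\qquad\rho=\mu_{N,n}^\gamma n^{\gamma-1}.
\]
If $\mu\in(0,\infty]$, then $\rho\to\infty$, and we combine \eqref{T1} with \eqref{T4}. If $\mu=0$, then $T^-=O(\rho)=o(D)$, and \eqref{T4} suffices. This proves the claim.

In every row, $A:=(n^{1+\alpha}D)^{1/\alpha}$ is the normalization stated in the theorem. The claim for $H=w$ shows that Proposition~\ref{propA}(ii) applies a.s., conditionally on $(\Gamma_i)$. The claim for $H=K$ and bounded convergence then give
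\begin{equation}\label{final}
\E\e^{\ii\langle S_{N,n}\rangle/A}\to\E\e^{-L(K)}.
\end{equation}
The right side is the characteristic function of the asserted limit. For \eqref{A1} this is \eqref{LZ}. For \eqref{A5} it follows from \eqref{LZ} and \eqref{campbell}: since $f_{\tau/\mu}(x,s)=\mu^{-1}f_\tau(x/\mu,\mu s)$, replacing $(\theta_j,\tau_j)$ by $(\mu^{1/\alpha}\theta_j,\tau_j/\mu)$ turns $K(x)$ into $\mu^{-\alpha}K(x/\mu)$. The other seven cases are instances of \eqref{mix}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propA}]
For $0<x\le n$, write $a=1-x/n$ and define the discrete counterpart of $g$ by
\[
g_n(x,s):=\frac1n\sum_{j=1}^d\theta_j\sum_{t=1}^{[n\tau_j]}a^{t-[ns]-1}\one([ns]<t),\quad s\in\R.
\]
Then $\langle S_{N,n}\rangle=n\sum_{i=1}^N\sum_{k\in\Z}g_n(x_i,k/n)\vep_i(k+1)$, where the $\vep_i(k)$ are the innovations of $X_i$. For $s\ge0$,
\begin{equation}\label{explicit}
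g_n(x,s)=\frac1x\sum_{j:\,\tau_j>s}\theta_j\big(1-a^{[n\tau_j]-[ns]}\big),\qquad
g(x,s)=\frac1x\sum_{j:\,\tau_j>s}\theta_j\big(1-\e^{-x(\tau_j-s)}\big).
\end{equation}
For $s<0$, we have $g_n(x,s)=a^{-[ns]}g_n(x,0)$ and $g(x,s)=\e^{xs}g(x,0)$. Both kernels are bounded by $C$ by their definitions, and by $C/x$ by these formulas. So
\begin{equation}\label{gbound}
|g_n(x,s)|\le\frac C{1+x},\qquad|g(x,s)|\le\frac C{1+x}.
\end{equation}
With $\bar\tau:=\max_j\tau_j$, the homogeneity of $\Psi$ yields
\begin{equation}\label{split}
\begin{aligned}
K(x)&=\frac1{\alpha x}\Psi(g(x,0))+\int_0^{\bar\tau}\Psi(g(x,s))\dd s,\\
K_n(x):=\int_\R\Psi(g_n(x,s))\dd s&=r_n(x)\Psi(g_n(x,0))+\int_0^{\bar\tau}\Psi(g_n(x,s))\dd s,
\end{aligned}
\end{equation}
where $r_n(x):=n^{-1}a^\alpha/(1-a^\alpha)$. Taylor's formula at $a=1$ shows that $\frac{a^\alpha}{1-a^\alpha}-\frac1{\alpha(1-a)}$ is bounded on $[0,1)$. Hence $|r_n(x)-1/(\alpha x)|\le C/n$.

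\medskip\noindent
(i) We have $g(x,0)\to\sum_j\theta_j\tau_j$ as $x\to0$. For $s\ge0$, we have $xg(x,s)\to\sum_{j:\,\tau_j>s}\theta_j$ as $x\to\infty$. The continuity of $K$ and \eqref{ends} now follow from \eqref{gbound}, \eqref{split} and bounded convergence.

\medskip\noindent
(ii) We first show that
\begin{equation}\label{uniform}
\sup_{0<x\le n}\frac{|K_n(x)-K(x)|}{w(x)}\to0.
\end{equation}
Fix $0\le s<\tau_j$ and put $t:=\tau_j-s$ and $k:=[n\tau_j]-[ns]$. Then $|k-nt|<1$, and $k\ge1$ for large $n$. Since $0\le\e^{-x/n}-a\le(x/n)^2$ and $x\le n$, comparison with $\e^{-kx/n}$ gives
\[
|a^k-\e^{-tx}|\le k\Big(\frac xn\Big)^2\e^{-(k-1)x/n}+\frac xn\,\e^{-(t-1/n)x}\le\frac Cn\,x(1+x)\e^{-tx}.
\]
The function $(1+x)^2\e^{-tx}$ is bounded. So, by \eqref{explicit}, $(1+x)|g_n(x,s)-g(x,s)|\to0$ uniformly in $x\in(0,n]$, for each $s\ge0$. By \eqref{gbound} and the uniform continuity of $\Psi$ on bounded sets, the functions
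\[
\delta_n(s):=\sup_{0<x\le n}\big|\Psi\big((1+x)g_n(x,s)\big)-\Psi\big((1+x)g(x,s)\big)\big|,\quad s\ge0,
\]
are uniformly bounded and tend to $0$ pointwise. This proves \eqref{uniform}, because \eqref{split} gives
\[
|K_n(x)-K(x)|\le(1+x)^{-\alpha}\Big(\frac Cn+\frac{\delta_n(0)}{\alpha x}+\int_0^{\bar\tau}\delta_n(s)\dd s\Big).
\]

The normalized sum in (ii) equals $\sum_{i,k}b_{ik}\vep_i(k+1)$ with $b_{ik}:=(nD)^{-1/\alpha}g_n(x_i,k/n)$. By \eqref{gbound}, and by \eqref{split} with $|\cdot|^\alpha$ in place of $\Psi$,
\[
\sup_{i,k}|b_{ik}|^\alpha\le\frac C{nD}\max_iw(x_i)=O(1/n),\qquad
\sum_{i,k}|b_{ik}|^\alpha\le\frac CD\sum_iw(x_i)=O(1).
\]
All factors below have modulus at most $1$, so \eqref{chf} gives
\[
\Big|\prod_{i,k}\varphi(b_{ik})-\prod_{i,k}\e^{-\Psi(b_{ik})}\Big|\le\sum_{i,k}\big|\varphi(b_{ik})-\e^{-\Psi(b_{ik})}\big|\to0.
\]
Finally, $\sum_{i,k}\Psi(b_{ik})=D^{-1}\sum_iK_n(x_i)=D^{-1}\sum_iK(x_i)+o(1)$ by \eqref{uniform}, and $z\mapsto\e^{-z}$ is Lipschitz on $\operatorname{Re}z\ge0$.
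\end{proof}

\begin{proof}[Proof of Proposition~\ref{propB}]
Constants may now depend on $H$ and $(\Gamma_i)$. Inverting \eqref{atail} gives $q(u)\sim(\beta u/\psi_1)^{1/\beta}$ as $u\to0$. Since $q$ is nondecreasing, it follows that $q(u)\ge u^{1/\beta}/C$ on all of $(0,1)$. Also $i/C\le\Gamma_i\le Ci$ for all $i$. Hence \eqref{coupling} gives $x_i\ge(i/m)^{1/\beta}/C$. As $w$ is decreasing and $w(x/c)\le c^{1+\alpha}w(x)$ for $c\ge1$, we obtain
\begin{equation}\label{dom}
|H(x_i)|\le Cw\big((i/m)^{1/\beta}\big)\le C\begin{cases}(m/i)^{1/\beta},&i\le m,\\(m/i)^{\alpha/\beta},&i>m.\end{cases}
\end{equation}
Summing over $i$ proves \eqref{orders}. Moreover, for any choice of $i=i(N,n)$ with $i/N\to0$,
\begin{equation}\label{asym}
x_i\sim\xi_i/\rho,\qquad\text{and}\qquad x_i\sim\Big(\frac{\beta i}{\psi_1m}\Big)^{1/\beta}\ \text{ if also }i\to\infty.
\end{equation}
The first four limits follow by dominated convergence, with the majorant \eqref{dom}.

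\medskip\noindent
{\it Proof of \eqref{T1}.} For fixed $i$, we have $\rho x_i\to\xi_i$ and $x_i\to0$, so $H(x_i)/\rho\to H_0/\xi_i$. For $i\le m$, these terms are bounded by the summable sequence $Ci^{-1/\beta}$.

\medskip\noindent
{\it Proof of \eqref{T2}.} Again $\rho x_i\to\xi_i$. So $H(x_i)/\rho^\alpha$ tends to $\mu^{-\alpha}H(\xi_i/\mu)$ if $\mu>0$, and to $H_\infty\xi_i^{-\alpha}$ if $\mu=0$. Since $m$ is bounded, the second bound in \eqref{dom} holds for all $i\le N$. It gives the summable majorant $Ci^{-\alpha/\beta}$.

\medskip\noindent
{\it Proof of \eqref{T3}.} Write $T/m=\int_0^{N/m}H(x_{\lceil mu\rceil})\dd u$, where $m\to\infty$ and $N/m=n^\beta\to\infty$. By \eqref{asym}, the integrand tends to $H((\beta u/\psi_1)^{1/\beta})$, whose integral over $\R_+$ is $\int H\dd\nu$. The majorant $Cw(u^{1/\beta})$ is integrable because $1<\beta<\alpha$.

\medskip\noindent
{\it Proof of \eqref{T4}.} Write $T^+/(Nn^{-\alpha})=\int_0^1n^\alpha H(x_{\lceil Nu\rceil})\one(\lceil Nu\rceil>m)\dd u$. At each continuity point $u$ of $q$, we have $x_{\lceil Nu\rceil}/n\to q(u)>0$. Since $m/N\to0$, the integrand tends to $H_\infty q(u)^{-\alpha}$, whose integral is $\kappa_\alpha H_\infty$. The majorant $Cu^{-\alpha/\beta}$ is integrable because $\beta>\alpha$.

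\medskip\noindent
{\it Proof of \eqref{T5}.} Here $m=\rho$ and $T^-/m=\sum_{i\le m}h_i/i$, where $h_i:=(i/m)H(x_i)$ is bounded by \eqref{dom}. For any choice of $i\in[\log m,m/\log m]$, \eqref{asym} gives $x_i\sim i/(\psi_1m)\to0$. So $h_i\to\psi_1H_0$ uniformly in this range. The other indices contribute only $O(\log\log m)$ to the sum $\sum_{i\le m}1/i\sim\log m$, and \eqref{T5} follows.
\end{proof}

The proof of Theorem~\ref{main} is now complete. It remains to treat the boundary cases.

\begin{proof}[Proof of Theorem~\ref{boundary}]
Put $D^\pm:=U^\pm/n^{1+\alpha}$ and $D:=D^-+D^+$. Then $D^+/m\to\infty$, and $D^-$ equals $\rho$, $\rho\log^+\rho$ or $0$ according as $\beta<1$, $\beta=1$ or $\beta>1$. Fix $H$ and $(\Gamma_i)$ as in Proposition~\ref{propB}.

We have $T^+/D^+\to H_\infty$. For $\beta>\alpha$ this is \eqref{T4}. For $\beta=\alpha$, put $\ell:=\log\min(n,N^{1/\beta})$, so that $D^+=\psi_1m\ell$, and argue as for \eqref{T5}. The numbers $h_i:=(i/m)H(x_i)$, $i>m$, are bounded by \eqref{dom}. By \eqref{asym}, they tend to $(\psi_1/\beta)H_\infty$ uniformly for $\ell\max(m,1)\le i\le N/\ell$. The other indices contribute $O(\log\ell)$ to the sum $\sum_{m<i\le N}1/i=\beta\ell+O(1)$. Hence $T^+/(m\ell)\to\psi_1H_\infty$.

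Next, \eqref{dom} gives $T^-=O(D^-+m)$, which is $o(D)$ if $p=0$. If $p>0$, then $D^-/m\to\infty$. This forces $\beta\le1$ and $\rho\to\infty$, so \eqref{T1} or \eqref{T5} applies. Thus
\[
T/D\to\alpha RH_0+(1-p)H_\infty,
\]
where $R$ equals $pW$, $p\psi_1/\alpha$ or $0$ according as $\beta<1$, $\beta=1$ or $\beta>1$. We conclude as in \eqref{final}, using \eqref{mix}.
\end{proof}

\end{document}
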